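\documentclass[prd,amsfonts,noshowpacs,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Lorentz boost and all tree-level correlators in multi-field DBI-inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how every tree-level correlator of the curvature perturbation in multi-field DBI-inflation depends on the sound speed $c_s$ and on the entropy transfer coefficient $T_{\mathcal{RS}}$. We work at leading order in slow-roll, with any number of fields and without expanding in $c_s$. A Lorentz boost gives the action for the perturbations in closed form. From it we show that, at fixed power spectrum, the connected $n$-point function is a polynomial in $f_{NL}^{\rm equil}$ and $T_{\mathcal{RS}}^2$ with $p(p+1)/2$ terms, where $p=\lfloor n/2\rfloor$. We prove that the coefficients are linearly independent functions of the momenta. Hence the shape of any one correlator with $n\geq4$ determines both $c_s$ and $T_{\mathcal{RS}}^2$. This establishes the expectation of Mizuno, Arroja, Koyama and Tanaka that entropy modes change the shape at all higher orders. We also show that the adiabatic, mixed and entropic components satisfy exactly one linear relation at each order, a sum rule previously found for $n=3$ and, at small $c_s$, for $n=4$. Conversely, these sum rules single out the DBI action among $O(2)$-symmetric first-derivative kinetic terms for two fields with a common subluminal sound speed. As an application, we obtain the full trispectrum at arbitrary sound speed.
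\end{abstract}

\maketitle

\section{Introduction}

The statistics of the cosmic microwave background (CMB) probe the interactions of the fields which drove inflation. The primordial bispectrum and trispectrum are now both constrained by the Planck data \cite{Planck,Philcox}. To interpret such measurements in a given model, one needs to know how many different shapes the model predicts and which parameters each shape measures.

In Dirac-Born-Infeld (DBI) inflation \cite{ST,AST} the inflaton is the position of a moving brane, and a small sound speed $c_s$ gives large non-Gaussianity. With one field, a higher-dimensional Poincar\'e symmetry fixes all the leading interactions in terms of $c_s$ \cite{CEST}. In general the brane has several transverse directions. The corresponding entropy perturbations feed the curvature perturbation $\mathcal R$ through a transfer coefficient $T_{\mathcal{RS}}$. They change the amplitude of the bispectrum but not its shape \cite{LRST1,LRST2,AMK}, so the bispectrum measures only one combination of $c_s$ and $T_{\mathcal{RS}}$.

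Mizuno, Arroja, Koyama and Tanaka \cite{MAKT} explained this degeneracy by deriving the cubic and quartic actions from a Lorentz boost. They found that the contact trispectrum breaks the degeneracy for $c_s\ll1$, and they expected the entropy modes to change the shape of every higher correlator. The exchange contribution to the trispectrum was studied in \cite{GaoHu,MAK,RP}, and contact terms in more general two-field models in \cite{GLL}, again for small sound speeds. The closest earlier result to ours is that of Mizuno, Arroja and Koyama \cite{MAK}. They observed that the purely adiabatic and purely entropic trispectra add up to the mixed one, so that only two shapes remain for $c_s\ll1$. The overlap of these shapes with an equilateral template was studied in \cite{MK}. Five- and six-point functions have been estimated for a single field \cite{LW}. To our knowledge, the multi-field correlators beyond four points have not been analysed.

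More is known about single-field scattering amplitudes in flat space. DBI amplitudes about a moving background are Lorentz invariant after a rescaling of time \cite{GJS}, and this property characterizes the DBI action \cite{GHS}. These results do not settle the question for inflationary correlators, because the scale factor is not invariant under the boost.

In this paper we settle it at tree level for all $n$, all $0<c_s<1$ and any number of fields. The $n$-point function is given by Eq.~(\ref{main}) below, and we prove that the shapes in that formula are linearly independent. We then extend the relation of \cite{MAK} to all orders, show that there is no other relation, and prove that it characterizes the DBI action.

The paper is arranged as follows. Section \ref{sec:model} specifies the model and the approximations. In section \ref{sec:action} we use the boost to obtain the action to all orders. The $n$-point functions are derived in section \ref{sec:npoint}, and the independence of their shapes is proved in section \ref{sec:indep}. Section \ref{sec:sumrule} contains the sum rule and its converse. We conclude in section \ref{sec:concl}.

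\section{\label{sec:model}The model}

We consider $N\geq2$ scalar fields with the Lagrangian
\begin{equation}
P=-\frac1f\left(\sqrt{\mathcal D}-1\right)-V\,,\qquad
\mathcal D=\det\left(\delta^\mu_\nu+fG_{IJ}\partial^\mu\phi^I\partial_\nu\phi^J\right).
\label{model}
\end{equation}
We write $\phi^I=(\sigma,s^2,\dots,s^N)$, where $\sigma$ points along the background motion.

By leading order in slow-roll we mean the following. Around sound horizon crossing, the metric is the unperturbed de Sitter metric with $a=e^{Ht}$, $f$ is constant, $G_{IJ}=\delta_{IJ}$, and $V$ is a linear function of $\sigma$. Metric perturbations, entropy masses and the bending of the trajectory are thus neglected. These approximations lead to the actions of \cite{MAKT} if one also takes $c_s\ll1$, which we do not. All our results are exact statements about the tree-level Bunch-Davies correlators of this model. Their use for inflation requires $1-c_s^2$ to be large compared with the slow-variation parameters.

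The background has a constant velocity $\dot\sigma_0>0$, with
\begin{equation}
v=\sqrt f\,\dot\sigma_0\,,\qquad \gamma=\frac1{\sqrt{1-v^2}}=\frac1{c_s}\,,\qquad V_{,\sigma}=-3H\gamma\dot\sigma_0\,.
\label{bg}
\end{equation}
As in \cite{MAKT}, we normalize the perturbations so that they have equal power spectra,
\begin{equation}
Q^1=Q_\sigma=\frac{\delta\sigma}{\sqrt{c_s}}\,,\qquad Q^I=\sqrt{c_s}\,s^I\quad(I\geq2)\,.
\end{equation}
The later conversion of entropy perturbations is taken to be linear \cite{WBMR,MAKT}. After a rotation of the entropy directions only $Q_s\equiv Q^2$ contributes, and
\begin{equation}
\mathcal R=\frac{\sqrt{c_s}H}{\dot\sigma_0}\left(Q_\sigma+TQ_s\right),\qquad T\equiv T_{\mathcal{RS}}\,,
\label{transfer}
\end{equation}
where the fields are evaluated after they have frozen. Non-linear conversion adds further terms \cite{RP}, which we do not consider. We define $B_n$ by
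\begin{equation}
\langle\mathcal R(\mathbf k_1)\cdots\mathcal R(\mathbf k_n)\rangle_{\rm conn}
=(2\pi)^3\delta^{(3)}\Big(\sum_i\mathbf k_i\Big)B_n(\mathbf k_1,\dots,\mathbf k_n)\,.
\end{equation}
Below, all correlators are connected and the factor $(2\pi)^3\delta^{(3)}$ is omitted.

\section{\label{sec:action}Lorentz boost and the action at all orders}

Following \cite{MAKT}, we introduce the displacement of the brane and the time in its rest frame,
\begin{equation}
Y^I=\sqrt{\gamma f}\,Q^I\,,\qquad \tilde t=\gamma\left(t-v\sqrt f\sigma\right)=\frac t\gamma-vY^1\,.
\end{equation}
Since $\sqrt f\sigma=vt+Y^1/\gamma$, the induced metric $g_{\mu\nu}+f\partial_\mu\phi\cdot\partial_\nu\phi$ is exactly
\begin{equation}
ds^2_{\rm ind}=-d\tilde t^{\,2}+a^2(t)\,d\mathbf x^2+dY\cdot dY\,.
\label{induced}
\end{equation}
The boost is not an isometry, because $a$ depends on $t$. We therefore keep $t$ as the time coordinate and use the boost only to choose the one-forms $(d\tilde t,\,a\,dx^i)$. Their wedge product is $(a^3\mathcal J/\gamma)\,dt\,d^3x$, where $\mathcal J=1-v\gamma\dot Y^1$, and the dual vectors are
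\begin{equation}
\tilde\partial_0=\frac\gamma{\mathcal J}\partial_t\,,\qquad
\tilde\partial_i=\frac1a\left(\partial_i+\frac{v\gamma\,\partial_iY^1}{\mathcal J}\partial_t\right).
\end{equation}
Evaluating the determinant of (\ref{induced}) in this frame and using $\det(1+AB)=\det(1+BA)$, we get
\begin{equation}
a^3\sqrt{\mathcal D}=\frac{a^3\mathcal J}\gamma
\sqrt{\det\left(\delta^{IJ}-\tilde\partial_0Y^I\tilde\partial_0Y^J+\tilde\partial_iY^I\tilde\partial_iY^J\right)}\,.
\label{vol}
\end{equation}
By Eq.~(\ref{bg}), the potential contributes
\begin{equation}
-a^3V_{,\sigma}\delta\sigma=\frac{3Hv}fa^3Y^1
=\frac{d}{dt}\left(\frac{va^3Y^1}f\right)+\frac{a^3}{\gamma f}\left(\mathcal J-1\right).
\label{pot}
\end{equation}
The total derivative changes the wavefunction only by a phase. We drop it together with the field-independent terms.

It is convenient to define
\begin{equation}
\xi=-\frac{c_s}{aH}\,,\qquad \Phi^I=\gamma HY^I\,,\qquad \lambda=f\gamma^4H^4\,,
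\end{equation}
and to denote $\partial_\xi$ by a prime. Let $w^I=\delta^I_1$ be the unit adiabatic vector, and write $\Phi_\sigma=w\cdot\Phi$. Then Eqs.~(\ref{vol}) and (\ref{pot}) give $S=\lambda^{-1}\int d\xi\,d^3x\,\mathcal L$, with
\begin{eqnarray}
&&\mathcal L=-\frac{\mathcal J}{\xi^4}\left[\sqrt{\det\left(\delta^{IJ}+\xi^2\Gamma^{IJ}\right)}-1\right],\qquad
\Gamma^{IJ}=D_i\Phi^ID_i\Phi^J-D_0\Phi^ID_0\Phi^J\,,\nonumber\\
&&\mathcal J=1+v\xi\Phi_\sigma'\,,\qquad D_0=\frac1{\mathcal J}\partial_\xi\,,\qquad
D_i=\partial_i-\frac{v\xi\,\partial_i\Phi_\sigma}{\mathcal J}\partial_\xi\,.
\label{exact}
\end{eqnarray}
The first terms of the expansion are
\begin{eqnarray}
\mathcal L_2&=&\frac1{2\xi^2}\left(\Phi'\cdot\Phi'-\partial_i\Phi\cdot\partial_i\Phi\right),\\
\mathcal L_3&=&-\frac v{2\xi}\left[\Phi_\sigma'\left(\Phi'\cdot\Phi'+\partial_i\Phi\cdot\partial_i\Phi\right)
-2\,\partial_i\Phi_\sigma\,\partial_i\Phi\cdot\Phi'\right],\label{L3}\\
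\mathcal L_4&=&\frac{v^2}2\left[\Phi_\sigma'^{\,2}-(\partial_i\Phi_\sigma)^2\right]\Phi'\cdot\Phi'
+\frac14\,{\rm tr}\,\Gamma_0^2-\frac18\left({\rm tr}\,\Gamma_0\right)^2,\label{L4}
\end{eqnarray}
where $\Gamma_0$ is $\Gamma$ at $v=0$. For $v\to1$ these are the actions of \cite{MAKT}.

The potential has cancelled the first term in the expansion of the square root. As a result, every monomial in $\mathcal L$ is a pure number times an expression of the form
\begin{equation}
\xi^{r+2d-4}\,\left(v\,w\cdot\partial\Phi\right)^r\left(\partial\Phi\cdot\partial\Phi\right)^d\,,\qquad r\geq0\,,\quad d\geq1\,.
\label{vertex}
\end{equation}
Here each $\partial$ is a time or space derivative, and the space derivatives are contracted in pairs. The speed $v$ occurs only in the combination $vw$, and each vertex contains at least one $O(N)$-invariant pair.

\section{\label{sec:npoint}The leading order in slow-roll $n$-point functions}

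We use the Schwinger-Keldysh rules with Lagrangian vertices \cite{Weinberg,CWX}. Define
\begin{equation}
U_E(\xi)=(1-iE\xi)e^{iE\xi}\,,\qquad U_E'=E^2\xi\,e^{iE\xi}\,.
\end{equation}
A vertex on the branch $\nu=\pm$ carries $i\nu\lambda^{-1}\int_{-\infty}^0d\xi$. An external leg attached to it carries $\lambda U_{\nu k}/(2k^3)$. An internal line with momentum of magnitude $q$ carries $\lambda\delta^{IJ}G_{\nu_1\nu_2}$, where
\begin{equation}
G_{\nu_1\nu_2}=\frac1{4q^3}\sum_{\rho=\pm}\left(1+\rho\,\vartheta_{\nu_1\nu_2}\right)U_{-\rho q}(\xi_1)U_{\rho q}(\xi_2)\,,
\label{prop}
\end{equation}
with $\vartheta_{++}=-\vartheta_{--}={\rm sgn}(\xi_1-\xi_2)$ and $\vartheta_{-+}=-\vartheta_{+-}=1$. Derivatives also act on the sign function, so that $\partial_{\xi_1}\partial_{\xi_2}G_{\pm\pm}$ contains $\pm i\xi_1\xi_2\delta(\xi_1-\xi_2)$. These terms account for the difference between the interaction Hamiltonian and minus the interaction Lagrangian.

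Only the cubic vertex has a negative power of $\xi$, and this is cancelled because one of its legs always has a time derivative. In each time ordering the integrand is therefore a polynomial times exponentials. The integrals can be done one at a time, starting with the earliest, and the last one on each branch follows from
\begin{equation}
i\int_{-\infty}^0d\xi\,\xi^je^{iK\xi}=\frac{i^j\,j!}{K^{j+1}}
\label{int}
\end{equation}
or its complex conjugate. Every tree diagram is thus a rational function of the momentum components and of the magnitudes of the external and internal momenta (see \cite{Goodhew} for general results on rationality).

Now contract every external leg with a unit vector $e$ in field space, and set $z=w\cdot e$. We follow the field index along the propagators and through the pairs in (\ref{vertex}). A tree has no closed index lines, so each line has two ends, each of which is $e$ or $vw$. The lines give the factors $1$, $vz$ or $v^2$. Suppose that $m$ lines give $vz$ and $l$ lines give $v^2$. Then $m+2l=\sum r$, where the sum runs over the vertices. A tree with $n$ legs satisfies $\sum(r+2d-2)=n-2$, and hence
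\begin{equation}
m+2l=n-2-2\sum(d-1)\leq n-2\,.
\label{count}
\end{equation}
Summing all the diagrams, we obtain
\begin{equation}
\left\langle e\cdot\Phi(\mathbf k_1)\cdots e\cdot\Phi(\mathbf k_n)\right\rangle
=\lambda^{n-1}\sum_{\substack{m+2l\leq n-2\\ m\equiv n\ ({\rm mod}\ 2)}}v^{m+2l}z^m\,F_{m,l}(\mathbf k_1,\dots,\mathbf k_n)\,.
\label{F}
\end{equation}
The functions $F_{m,l}$ are defined by the rules above. They do not depend on $N$ or on any parameter of the model.

To apply this to the curvature perturbation, take $e=z(1,T,0,\dots,0)$ with $z=(1+T^2)^{-1/2}$. Eq.~(\ref{transfer}) becomes $\mathcal R=e\cdot\Phi/(\gamma^2vz)$, so that
\begin{equation}
B_2=\frac\Delta{2k^3}\,,\qquad \Delta\equiv4\pi^2\mathcal P_{\mathcal R}=\frac\lambda{(\gamma^2vz)^2}=\frac{H^4}{\dot\sigma_0^2}\left(1+T^2\right).
\end{equation}
We introduce
\begin{equation}
\beta=\gamma^2v^2z^2=\frac{c_s^{-2}-1}{1+T^2}\,,\qquad p=\left\lfloor\frac n2\right\rfloor .
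\end{equation}
With $x=\beta$ and $y=\beta T^2$ we have $\gamma^2v^2=x+y$ and $\gamma^2=1+x+y$. Writing $m=n-2p+2j$ in Eq.~(\ref{F}) gives
\begin{equation}
B_n=\Delta^{n-1}\beta^{n-p-1}\sum_{j+l\leq p-1}x^j(x+y)^l(1+x+y)^{p-1-j-l}\,F_{n-2p+2j,\,l}\,.
\end{equation}
The polynomials in this sum are the monomials of degree $p-1$ in the three linearly independent functions $x$, $x+y$ and $1+x+y$. They form a basis of the polynomials in $x,y$ of degree at most $p-1$. Expanding them, we find
\begin{equation}
B_n=\Delta^{n-1}\,\beta^{\,n-p-1}\sum_{\substack{a,b\geq0\\ a+b\leq p-1}}\beta^{a+b}\,T^{2b}\,S^{(n)}_{ab}(\mathbf k_1,\dots,\mathbf k_n)\,,
\label{main}
\end{equation}
where the $p(p+1)/2$ shapes $S^{(n)}_{ab}$ are related to the $F_{m,l}$ by a constant invertible matrix. This is our first main result. The terms with $b=0$ are the prediction of the single-field model with the same $\Delta$ and $\beta$.

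Let us work out the lowest orders, which we also need in the next section. We denote by $\psi$ the integral $i\int d\xi$ of a vertex with the modes $U_{k_i}$ on its legs. We write $K=\sum_ik_i$, and $\omega_j$ for the $j$-th elementary symmetric polynomial in the $k_i$. From Eqs.~(\ref{L3}) and (\ref{int}),
\begin{eqnarray}
\psi_3^{I_1I_2I_3}&=&v\left(w^{I_1}\delta^{I_2I_3}b_1+w^{I_2}\delta^{I_1I_3}b_2+w^{I_3}\delta^{I_1I_2}b_3\right),\qquad
b_1=\frac{2\omega_3^2}{K^3}+t_1-t_2-t_3\,,\nonumber\\
t_1&=&k_1^2\,(\mathbf k_2\cdot\mathbf k_3)\left(\frac1K+\frac{k_2+k_3}{K^2}+\frac{2k_2k_3}{K^3}\right)\nonumber\\
&=&\frac{2\omega_3^2}{K^3}+\frac{k_1^2\omega_3}{K^2}+\frac{k_1\omega_3-k_1^4}K+\frac52k_1^3-Kk_1^2\,,
\label{psi3}
\end{eqnarray}
with cyclic definitions of the other $b_i$ and $t_i$. The last line uses $2\,\mathbf k_2\cdot\mathbf k_3=k_1^2-k_2^2-k_3^2$. This agrees with the known field bispectra \cite{LRST2,RP}. We get $B_3=\Delta^2\beta S^{(3)}_{00}$, where $S^{(3)}_{00}=(b_1+b_2+b_3)/(4\omega_3^3)$ equals $7/(24k^6)$ for an equilateral triangle. For $\zeta=-\mathcal R$ this gives the familiar value
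\begin{equation}
f_{NL}^{\rm equil}=-\frac5{18}\frac{B_3}{B_2^2}=-\frac{35}{108}\,\beta\,.
\end{equation}
Thus $\beta$ is the parameter measured by the bispectrum.

For $n=4$, Eq.~(\ref{main}) reads
\begin{equation}
B_4=\Delta^3\left[\beta\,S^{(4)}_{00}+\beta^2S^{(4)}_{10}+\beta^2T^2S^{(4)}_{01}\right].
\label{tri}
\end{equation}
Here $S^{(4)}_{10}=F_{0,0}+F_{0,1}+F_{2,0}$ and $S^{(4)}_{01}=F_{0,0}+F_{0,1}$ are the values of the sum in (\ref{F}) at $v=1$, for $z=1$ and $z=0$ respectively. They are therefore the coefficients of $H^8/(\dot\sigma_0^2c_s^6)$ in $\langle Q_\sigma^4\rangle$ and $\langle Q_s^4\rangle$ as $c_s\to0$, which were computed in \cite{MAK} with the exchange diagrams included. The remaining shape, $S^{(4)}_{00}=F_{0,0}$, comes only from the last two terms of (\ref{L4}). When all legs point along $e$, these reduce to the usual vertex $(\partial_\mu\Phi\,\partial^\mu\Phi)^2/8$. Calling its integral $\psi_4$, we have $S^{(4)}_{00}=\psi_4/(8\omega_4^3)$, where
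\begin{eqnarray}
\psi_4&=&\frac{72\,\omega_4^2}{K^5}
-2\left[\frac{k_1^2k_2^2\,(\mathbf k_3\cdot\mathbf k_4)}{K^3}\left(1+\frac{3(k_3+k_4)}K+\frac{12k_3k_4}{K^2}\right)+5\ {\rm perm.}\right]\nonumber\\
&&+\frac2K\left[(\mathbf k_1\cdot\mathbf k_2)(\mathbf k_3\cdot\mathbf k_4)+2\ {\rm perm.}\right]
\left(1+\frac{\omega_2}{K^2}+\frac{3\omega_3}{K^3}+\frac{12\omega_4}{K^4}\right).
\label{psi4}
\end{eqnarray}
Eqs.~(\ref{tri}) and (\ref{psi4}) extend the full trispectrum of \cite{MAK} to arbitrary sound speed.

\section{\label{sec:indep}Independence of the shapes}

Eq.~(\ref{main}) only bounds the number of shapes from above, since different diagrams could cancel. We now prove that for every $n\geq3$ the $F_{m,l}$, and hence the $S^{(n)}_{ab}$, are linearly independent. We use two familiar tools: the factorization of discontinuities in internal momenta \cite{MP,GJLP,EM,SKcut}, and the residues at vanishing energy \cite{MalPim,Raju}. The forms we need are derived below.

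\emph{Sign changes.} Eliminate $\mathbf k_n$ by momentum conservation. Every external or internal magnitude is then one of the quantities $k_A=|\sum_{i\in A}\mathbf k_i|$, where $A$ is a non-empty subset of $\{1,\dots,n-1\}$. Each $k_A^2$ is a quadratic form of rank three in the momentum components, and so is an irreducible polynomial. No two of them are proportional, so no product of distinct $k_A^2$ is a square. By the standard result on multiquadratic field extensions, the products of distinct $k_A$ are linearly independent over the rational functions of the components. Consequently, any rational identity between the components and the $k_A$ remains true when one $k_A$ is replaced by $-k_A$ at fixed components.

\emph{Selection of one diagram.} Suppose that
\begin{equation}
\sum_{m,l}C_{m,l}F_{m,l}=0
\label{rel}
\end{equation}
with constants $C_{m,l}$ that are not all zero. Let $M$ be the largest value of $m+2l$ for which some $C_{m,l}\neq0$. Consider the chain $\mathcal C$ made of $(n-2-M)/2$ quartic vertices followed by $M$ cubic vertices, each joined to the next by one internal line. It has $n$ external legs, whose labels we fix. We take the part of (\ref{rel}) which is odd in the magnitude of every internal momentum of $\mathcal C$. If $\mathcal C$ has a single vertex, this operation is the identity.

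A diagram survives only if it contains all the internal lines of $\mathcal C$. It must then be $\mathcal C$ itself, possibly with some quartic vertices split into two cubic ones. Each cubic vertex carries one power of $v$, and each quartic vertex carries zero or two. Therefore every $F_{m,l}$ with $m+2l<M$ is removed. At order $v^M$ only $\mathcal C$ remains, with each quartic vertex given by the last two terms of (\ref{L4}). Higher orders do not occur in (\ref{rel}), by the choice of $M$.

\emph{Factorization.} To compute the odd part of $\mathcal C$, treat the magnitudes $q$ in its propagators as independent variables, small compared with the external ones. Every vertex has an external leg, so the integrals converge for both signs of each $q$, and we may take the odd part under the integral. The result is rational and extends to all $q$.

In Eq.~(\ref{prop}) the term containing $\vartheta$ is even in $q$ and the other term is odd. Each internal line is thus replaced by $(4q^3)^{-1}\sum_\rho U_{-\rho q}(\xi_1)U_{\rho q}(\xi_2)$, which does not depend on the branches or on the time ordering. The vertices can now be integrated separately. By Eq.~(\ref{int}) the functions $\psi$ are real, and $U_E^*=U_{-E}$. The two branches at a vertex therefore give
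\begin{equation}
\psi(k\text{'s};E\text{'s})+\psi(k\text{'s};-E\text{'s})\,,
\label{W}
\end{equation}
where the $k$'s are its external magnitudes and the $E$'s, equal to $\pm q$, belong to its internal lines.

The resulting identity involves only the side lengths of the triangles and quadrilaterals formed by the momenta at the vertices, together with two further squared momentum sums for each quadrilateral. Neighbouring polygons share just one side. These variables therefore range independently over an open set, and the identity holds for all their complex values.

\emph{Residues.} The triple pole cancels in $b_1$. Eqs.~(\ref{psi3}) and (\ref{psi4}) give
\begin{eqnarray}
K^2\psi_3^{I_1I_2I_3}\Big|_{K=0}&=&2v\,\omega_3^2\left(\frac{w^{I_1}\delta^{I_2I_3}}{k_1}+\frac{w^{I_2}\delta^{I_1I_3}}{k_2}+\frac{w^{I_3}\delta^{I_1I_2}}{k_3}\right),\label{res3}\\
K^5\psi_4\Big|_{K=0}&=&24\,\omega_4\sum_{i=2}^4\left(\mathbf k_1\cdot\mathbf k_i-k_1k_i\right)^2.\label{res4}
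\end{eqnarray}
Neither expression vanishes identically. At each vertex of $\mathcal C$, let $K$ be the sum of the magnitudes of all its legs. Multiply by $K^2$ for each cubic vertex and by $K^5$ for each quartic vertex, and then set all these sums to zero.

A term in (\ref{W}) contributes only if all its $E$'s enter as $+q$. This fixes the signs $\rho$ along the chain up to one overall choice, and the two choices contribute equally. For a single vertex, the two terms of (\ref{W}) are equal. In both cases we are left with a non-zero multiple of the product of the residues (\ref{res3}) and (\ref{res4}), with the field indices contracted along the chain.

The quartic vertices in question are $O(N)$ invariant. When three legs of such a vertex point along $e$, the fourth does too. The quartic part of the chain thus delivers the vector $e$, times a non-zero factor that does not depend on $z$.

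Let the $j$-th cubic vertex have an external leg of magnitude $k_j$ and two further legs of magnitudes $q_{j-1}$ and $q_j$. Here $q_M$ is external, and so is $q_0$ if there are no quartic vertices. On the locus where all the sums vanish, $q_0,k_1,\dots,k_M$ are free variables and $q_j=-q_{j-1}-k_j$. By Eq.~(\ref{res3}), up to a non-zero factor independent of $z$, the whole residue equals
\begin{equation}
e^{\rm T}\left(z+k_1\mathsf N_1\right)\cdots\left(z+k_M\mathsf N_M\right)e\equiv\sum_{0\leq2l\leq M}z^{M-2l}\,\Pi_l\,,\qquad
\mathsf N_j=\frac{w\,e^{\rm T}}{q_{j-1}}+\frac{e\,w^{\rm T}}{q_j}\,.
\label{chain}
\end{equation}
For $M=0$ this expression is $1$. The relation (\ref{rel}) has become
\begin{equation}
\sum_lC_{M-2l,\,l}\,\Pi_l(q_0,k_1,\dots,k_M)=0\,.
\label{rel2}
\end{equation}

\emph{Orders of vanishing.} Expand $\Pi_l$ in $k_1,\dots,k_M$ at fixed $q_0\neq0$, so that $q_j=(-1)^jq_0+O(k)$. A term of (\ref{chain}) containing $h$ matrices $\mathsf N_j$ has $h$ explicit factors $k_j$ and is divisible by $z^{M-h}$. Hence only $h\geq2l$ contributes to $\Pi_l$. For $h=2l$ we need the product of the matrices at $z=0$, where
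\begin{equation}
e^{\rm T}\mathsf N_j=\frac{w^{\rm T}}{q_j}\,,\qquad w^{\rm T}\mathsf N_j=\frac{e^{\rm T}}{q_{j-1}}\,.
\end{equation}
It follows that
\begin{equation}
\Pi_l=\frac{(-1)^l}{q_0^{2l}}\sum_{j_1<\dots<j_{2l}}(-1)^{j_1+\dots+j_{2l}}\,k_{j_1}\cdots k_{j_{2l}}+O(k^{2l+1})\,.
\end{equation}
The monomials in this sum are distinct, so $\Pi_l$ vanishes to order exactly $2l$. Functions with different orders of vanishing are linearly independent. Eq.~(\ref{rel2}) then forces $C_{M-2l,l}=0$ for all $l$, contrary to the choice of $M$. This completes the proof.

We conclude that, as $c_s$ and $T$ vary, the $n$-point functions span a space of dimension exactly $p(p+1)/2$. This is our second main result. For $n=3,4,5,6,7,8$ the dimensions are $1,3,3,6,6,10$.

For $n\geq4$ the coefficients of $S^{(n)}_{00}$, $S^{(n)}_{10}$ and $S^{(n)}_{01}$ in Eq.~(\ref{main}) are in the ratio $1:\beta:\beta T^2$. The momentum dependence of $B_n$, even without its normalization, therefore determines $T^2$ and $c_s^{-2}=1+\beta(1+T^2)$. In particular, for $T\neq0$ it is never proportional to the single-field DBI prediction, whatever sound speed is chosen for the latter.

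Two limits are worth noting. For $c_s\to0$ at fixed $T$, the $p$ terms with $a+b=p-1$ dominate. They are independent, so the shape still determines $T^2$ in the regime considered in \cite{MAKT}. For $T\to\infty$ at fixed $\beta$,
\begin{equation}
B_n\simeq\Delta^{n-1}\beta^{n-2}\,T^{2p-2}\,S^{(n)}_{0,p-1}\,,
\end{equation}
and the shape on the right is not identically zero. The enhancement $\tau_{NL}\propto T^2f_{NL}^2$ found in \cite{MAK} thus becomes $T^{n-2}f_{NL}^{n-2}$ for even $n$ and $T^{n-3}f_{NL}^{n-2}$ for odd $n$.

\section{\label{sec:sumrule}Sum rule and the DBI action}

We now return to the adiabatic and entropy fields. Let $\mathcal G^{(n)}_r$ be the $n$-point function with $2r$ fields $Q_s$ and $n-2r$ fields $Q_\sigma$, summed over the $\binom n{2r}$ ways of choosing the entropy legs. Correlators with an odd number of $Q_s$ vanish. From Eq.~(\ref{F}), up to a factor independent of $T$,
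\begin{equation}
\sum_{r=0}^pT^{2r}\mathcal G^{(n)}_r\propto\sum_m\left(1+T^2\right)^{(n-m)/2}\bar F_m\,,\qquad
\bar F_m=\sum_lv^{m+2l}F_{m,l}\,.
\label{gen}
\end{equation}
The exponent $(n-m)/2$ takes the values $1,\dots,p$, so the right-hand side vanishes at $T^2=-1$. We obtain the sum rule
\begin{equation}
\left\langle\left(Q_\sigma+iQ_s\right)^n\right\rangle=\sum_{r=0}^p(-1)^r\,\mathcal G^{(n)}_r=0\,.
\label{sumrule}
\end{equation}
For $n=3$ this is the degeneracy of the bispectrum \cite{LRST1}. For $n=4$ and $c_s\to0$ it is the relation of \cite{MAK}.

By section \ref{sec:indep}, the $p$ functions $\bar F_m$ are independent for every $0<v\leq1$. The polynomials multiplying them in (\ref{gen}) are also independent. The $p+1$ components $\mathcal G^{(n)}_r$ thus span a space of dimension $p$, and (\ref{sumrule}) is their only linear relation. For $n\geq4$ it involves at least three components, so no two components have the same shape.

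The sum rule has a geometric origin. For $Q_s=iQ_\sigma$ the displacement of the brane is null, $dY\cdot dY=0$, and the Lagrangian (\ref{exact}) vanishes identically. This is the part of the symmetry between adiabatic and entropy modes that survives beyond third order.

We finally show that the sum rule is special to the DBI action. Consider two fields $(\sigma,s)$ in de Sitter space with
\begin{equation}
P=L({\rm tr}X,\det X)-V(\sigma)\,,\qquad X^{IJ}=-\frac12g^{\mu\nu}\partial_\mu\phi^I\partial_\nu\phi^J\,.
\end{equation}
This is the general $O(2)$-symmetric kinetic term built from $X^{IJ}$, as in \cite{GLL}. We take $L$ to be analytic near a background of constant $\dot\sigma_0\neq0$, which is sustained by a linear potential. We assume that $\delta\sigma$ and $s$ have positive kinetic terms and a common sound speed $0<c_s<1$. Let $\kappa^2$ be the ratio of the coefficients of $\delta\dot\sigma^2$ and $\dot s^2$. The fields with equal power spectra are then $(Q_\sigma,Q_s)\propto(\delta\sigma,s/\kappa)$, and the propagators of section \ref{sec:npoint} apply. Suppose that (\ref{sumrule}) holds at tree level for all $n\geq3$.

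Put $Z=Q_\sigma+iQ_s$ and $\bar Z=Q_\sigma-iQ_s$. The only non-zero propagator joins $Z$ to $\bar Z$. We show by induction on $n$ that no vertex is made of $\bar Z$ alone. The counting is of the kind used for amplitudes with equal helicities, for example in Born-Infeld theory \cite{RS}.

Assume that the claim holds for vertices with fewer than $n$ legs, and consider a tree for $\langle Z^n\rangle$ with more than one vertex. Each of its vertices contains a factor $Z$. This factor cannot be contracted with an external $Z$, and each internal line absorbs only one such factor. A tree has fewer internal lines than vertices, so no such diagram exists. Hence $\langle Z^n\rangle$ is given by the contact diagram of the Lagrangian at $Z=0$.

Setting $Z=0$ means $\delta\sigma=\chi$ and $s=i\kappa\chi$. The relevant vertex has the form
\begin{equation}
\xi^{n-4}\sum_{j=0}^pg_j\,\chi'^{\,n-2j}\left[(\partial_i\chi)^2-\chi'^{\,2}\right]^j
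\label{null}
\end{equation}
with real constants $g_j$. The sum rule states that its integral $\psi_n$ vanishes.

For $n=3$, the operators $\chi'^3$ and $\chi'(\partial_i\chi)^2$ give non-zero multiples of $\omega_3^2/K^3$ and $t_1+t_2+t_3$. By Eq.~(\ref{psi3}) these are not proportional, so $g_0=g_1=0$.

For $n\geq4$, the polynomial $K^{2n-3}\psi_n$ vanishes for all real momenta. By the sign changes of section \ref{sec:indep}, it also vanishes when each $k_i$ is replaced by $E_i=\pm k_i$. At $\sum E_i=0$ only the highest power of $\xi$ contributes. The result is a non-zero multiple of $\prod E_i$ times the symmetric multilinear form of the sum in (\ref{null}), evaluated on the null vectors $(E_i,\mathbf k_i)$.

Choose $p$ of these vectors to be non-zero multiples of $(1,\mathbf u)$ and the other $n-p$ to be non-zero multiples of $(1,\tilde{\mathbf u})$, where $\mathbf u$ and $\tilde{\mathbf u}$ are unit vectors. Each group has at least two members, so we can make each group sum to zero. The multilinear form is then a non-zero multiple of
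\begin{equation}
\sum_{j=0}^pg_j\binom{n-2j}{p-j}\,2^j\left(\mathbf u\cdot\tilde{\mathbf u}-1\right)^j\,.
\end{equation}
This vanishes for all angles only if every $g_j=0$, which completes the induction.

The quadratic terms also vanish at $Z=0$, by the choice of $\kappa$ and the equality of the sound speeds. On these configurations we therefore have $L=L_0+L_1\dot\chi$, with constants $L_0$ and $L_1$. Writing $W=(\partial_i\chi)^2/a^2$, a direct calculation gives
\begin{equation}
{\rm tr}X=\frac12\dot\sigma_0^2+\dot\sigma_0\dot\chi+\frac{\kappa^2-1}2\left(W-\dot\chi^2\right),\qquad
\det X=\frac14\kappa^2\dot\sigma_0^2W\,.
\end{equation}
The map from $(\dot\chi,W)$ to $({\rm tr}X,\det X)$ has Jacobian $\kappa^2\dot\sigma_0^3/4\neq0$ at the background. These configurations thus determine $L$ in a whole neighbourhood of the background.

If $\kappa=1$, then $L$ is linear in ${\rm tr}X$ and $c_s=1$, which we excluded. Otherwise, define $f=(1-\kappa^{-2})/\dot\sigma_0^2$. Then
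\begin{equation}
\mathcal D=1-2f\,{\rm tr}X+4f^2\det X=\kappa^{-2}\left(1-\kappa^2f\dot\sigma_0\dot\chi\right)^2,
\end{equation}
so $L$ is a constant plus a multiple of $\sqrt{\mathcal D}$. Its sound speed obeys $c_s^2=1-f\dot\sigma_0^2$, and $c_s<1$ requires $f>0$. Positive kinetic terms make the coefficient of $\sqrt{\mathcal D}$ negative, and a common rescaling of the fields brings it to the form $-1/f$. Thus, within this class, the sum rules (\ref{sumrule}) hold for all $n$ if and only if the Lagrangian is (\ref{model}), up to a constant and the normalization of the fields. This is our third main result.

\section{\label{sec:concl}Conclusions}

Earlier work showed that entropy modes leave the shape of the DBI bispectrum unchanged but alter the trispectrum at small sound speed. We have extended this analysis to every tree-level correlator, for any sound speed and any number of fields.

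Using the boost only as a choice of frame, we obtained the action at all orders without approximating the scale factor (Eq.~(\ref{exact})). Its index structure makes each correlator a polynomial in $f_{NL}^{\rm equil}$ and $T_{\mathcal{RS}}^2$ (Eq.~(\ref{main})). We proved that the $p(p+1)/2$ shapes in this polynomial are linearly independent. The bispectrum is therefore the only non-Gaussian correlator whose shape cannot separate multi-field from single-field DBI-inflation.

We also found that the adiabatic, mixed and entropic components obey one sum rule at each order (Eq.~(\ref{sumrule})). These sum rules characterize the DBI action among $O(2)$-symmetric two-field kinetic terms with a common sound speed. This characterization uses de Sitter correlators, and complements the single-field one based on flat-space amplitudes \cite{GHS}.

Our results assume leading order in slow-roll and a linear transfer. They are also restricted to tree level: each loop weakens the bound (\ref{count}) by two, so the argument no longer protects the sum rule. Finally, linear independence does not tell us how well a given survey can separate the shapes. That requires their overlaps, and Eq.~(\ref{tri}) provides the three templates needed for such an analysis of the CMB trispectrum.

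\end{document}
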